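\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Set{\mathbf{Set}}
\newcommand\Met{\mathbf{Met}}
\newcommand\CMet{\mathbf{CMet}}
\newcommand\Lan{\operatorname{Lan}}
\newcommand\id{\operatorname{id}}
\newcommand\cv{\mathcal V}
\newcommand\cw{\mathcal W}
\newcommand\N{\mathbb N}
\newcommand\var{\varepsilon}
\newcommand\dv{d^{\cv}}
\newcommand\dch{d^{\mathrm{ch}}}
\newcommand\dbn{d^{\mathrm{bn}}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defini}{Definition}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}

\begin{document}

\title{How strong are strongly finitary metric monads?}
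\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek has shown by an example that the free-algebra monad of a variety of quantitative algebras need not be strongly finitary. We determine when it is, for every variety that is idempotent, has a Taylor term, or has a binary operation with a unit. The criterion consists of an absorption law for quantitative equations, and of weak preservation of pullbacks of surjections, away from constants, by the free-algebra functor on sets. In the Taylor and unital cases, an equation $s=_\var t$ must then hold exactly, unless $s$ is constant up to $2\var$.

Among all varieties we characterize those whose monad stays strongly finitary when followed by any strongly finitary functor. They are also the varieties for which strong finitarity survives every equivalence of categories.
\end{abstract}

\maketitle

\section{Introduction}

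Mardare, Panangaden and Plotkin \cite{MPP16}, \cite{MPP17} describe computational effects with a notion of distance by \emph{quantitative algebras}, which are metric spaces carrying nonexpanding operations. Their unconditional axioms are the quantitative equations $s=_\var t$, demanding that the values of the terms $s$ and $t$ never differ by more than $\var$. A class axiomatized in this way is a \emph{variety}. The free algebras of a variety $\cv$ form a monad $T_\cv$ on the category $\Met$ of metric spaces.

Over sets, posets and ultrametric spaces, the monads of varieties are the \emph{strongly finitary} ones: the left Kan extensions of their restrictions to finite discrete objects. Over $\Met$, every strongly finitary monad comes from a variety, but Ad\'amek \cite{A} has refuted the converse. He proved that varieties of unary algebras have strongly finitary monads, whereas the variety of two $\var$-close binary operations does not. This leaves open where the border runs, and whether the counter-example is an exception or the rule. We locate the border by two conditions on terms.

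\begin{defini}
A variety \emph{absorbs errors} if, whenever it satisfies $s=_\var t$, then for every term $\sigma(x,\vec y)$ it satisfies
$$
\sigma(s,\vec y)=\sigma(t,\vec y)\qquad\mbox{or}\qquad \sigma(s,\vec y)=_\var\sigma(t,\vec y\,'),
$$
where $\vec y$ and $\vec y\,'$ are disjoint lists of new variables.

It \emph{has ancestors} if its free-algebra functor on sets weakly preserves pullbacks of surjections at all nonconstant terms. It \emph{has all ancestors} if this holds at constant terms as well (Definition \ref{D:anc}).
\end{defini}

The central result is proved in Sections 3 and 4:

\begin{theorem}\label{T:main}
Let $\cv$ be a variety of quantitative algebras which is idempotent, or has a Taylor term, or has a binary term with a unit. Then $T_\cv$ is strongly finitary iff $\cv$ absorbs errors and has ancestors.
\end{theorem}

The hypothesis holds as soon as the algebras have the structure of a monoid, a semilattice, a convex algebra or a Mal'cev algebra, whatever further operations and axioms are present. It is needed only for the necessity of ancestors, and there it cannot be dropped (Examples \ref{E:limit}). The criterion shows that the counter-example is the rule:

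\begin{coro}\label{C:intro}
Let $\cv$ have a Taylor term or a binary term with a unit, and let $T_\cv$ be strongly finitary. If $\cv$ satisfies $s=_\var t$ but not $s=t$, then in every algebra of $\cv$ any two values of $s$ have distance at most $2\var$.
\end{coro}

The constant $2$ is optimal. Ordinary equations do not guarantee strong finitarity either: groups, lattices and convex algebras have strongly finitary monads, but implication algebras and commutative monoids with $3x=2x$ do not (Section 7).

Ad\'amek deduced from his example that strongly finitary functors do not compose. In Section 6 we find, without any hypothesis on $\cv$, the monads after which they do.

\begin{theorem}\label{T:stable}
For every variety $\cv$ the following are equivalent:
\begin{enumerate}
\item[(a)] Every variety equivalent to $\cv$ as an enriched category has a strongly finitary monad.
\item[(b)] The functor $T_\cv\times T_\cv$ is strongly finitary.
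\item[(c)] $F\cdot T_\cv$ is strongly finitary for every strongly finitary functor $F$.
\item[(d)] $\cv$ has all ancestors, and it can be presented by ordinary equations together with at most one equation $x=_D y$.
\end{enumerate}
\end{theorem}

The Appendix transfers Theorem \ref{T:main} to complete quantitative algebras.

\vskip 2mm
\noindent\textbf{Related Work.} Strong finitarity is due to Kelly and Lack \cite{KL}. Ad\'amek, Dost\'al and Velebil \cite{ADV} studied it for quantitative algebras and posed the problem of composition. A counter-example similar to that of \cite{A} was found independently by Mardare, Ghani and Rischel \cite[Example 8.3]{MGR}. The description in \cite{A} of the monads $T_\cv$ as weighted colimits of strongly finitary monads does not tell when such a colimit is itself strongly finitary.

The closest positive result is due to Balan, Kurz and Velebil \cite{BKV}. They compute Kan extensions to metric spaces by shortest paths, and by relation lifting if the functor weakly preserves all pullbacks. Lemma \ref{L:chain} is a version of their first formula, and Corollary \ref{C:formula} extends the second one. Lemma \ref{L:merge} is the usual argument for composing relation liftings.

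Weak preservation of pullbacks of surjections comes from coalgebra. For free-algebra functors it was studied by Gumm \cite{G} and by Gumm and Freese \cite{GF}, from whom we take the word \emph{ancestor}. Taylor terms stem from \cite{T}. Section 6 adapts the classical description of equivalent varieties by matrix powers, see \cite{McK}.

\section{Terms and Chains}

In this section strong finitarity is expressed as the equality of two pseudometrics on terms.

\begin{nota}\label{N:met}
(1) $\Met$ is the category of metric spaces, with the distance $\infty$ allowed, and nonexpanding maps. The power $X^n$ has the maximum metric, and $X\otimes Y$ has the sum metric. Sets are regarded as discrete spaces (all non-zero distances are $\infty$), and $|X|$ is the underlying set of $X$. We put $\Delta_\delta=\{(a,b);\ d(a,b)\leq\delta\}\subseteq|X|^2$. Functors on $\Met$ are enriched, that is, locally nonexpanding.

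(2) Let $K\colon\Set_f\to\Met$ be the embedding of finite sets. An endofunctor $G$ is \emph{strongly finitary} if the canonical morphisms
$$
(\Lan_K GK)X=\int^{n}X^n\otimes Gn\longrightarrow GX
$$
are invertible. The functors $(-)^n$ are strongly finitary. Since the morphism above is natural in $G$ and its domain preserves weighted colimits in $G$, strongly finitary functors are closed under retracts and weighted colimits.
\end{nota}

\begin{nota}
Throughout, $\cv$ is a variety of a finitary signature $\Sigma$, and $T=T_\cv$. For a set $A$, let $MA$ be the set of terms over $A$ modulo the ordinary equations valid in $\cv$. From now on a \emph{term} is an element of some $MA$, and $s=t$ means equality there. This defines a finitary functor $M$ on $\Set$. Put
$$
\rho(s,t)=\inf\{\var;\ \cv\mbox{ satisfies } s=_\var t\}.
$$
A finite infimum is attained, and $(MA,\rho)$ is the free algebra $TA$ on the discrete space $A$. For $A\subseteq B$ it is a subspace of $(MB,\rho)$.

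Substitution of terms for variables does not increase $\rho$, and every term defines a nonexpanding operation in each algebra. For distinct variables $x,y$ we put
$$
D=\rho(x,y).
$$
Thus $\rho\leq D$, and $D=0$ iff $\cv$ is \emph{trivial}, i.e.\ satisfies $x=y$.
\end{nota}

\begin{defi}
A term $s$ \emph{depends} on a set $Y$ of variables if it changes when $Y$ is replaced by a copy $Y'$ consisting of new variables. Otherwise no substitution for $Y$ changes $s$.

A \emph{copy} $s'$ of $s$ is obtained by renaming all of its variables to new ones. We call $s$ \emph{constant} if $s=s'$, \emph{bounded} if $\rho(s,s')<\infty$, and \emph{isolated} if $\inf_{t\neq s}\rho(s,t)>0$, where $t$ ranges over terms in arbitrary variables.
\end{defi}

Substitution instances of constant terms are constant. All of these notions apply also to $k$-tuples of terms, with $\rho$ the maximum over the coordinates.

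\begin{constr}\label{C:chain}
Fix $k\in\N$, and let $G=T^k$ and $H=M^k$ be the $k$-fold products. For a space $X$, the identity map $|X|\to X$ yields a surjection $H|X|\to GX$. We denote by $\dv$ the pseudometric that it induces on $H|X|$.

There are two kinds of \emph{steps} in $H|X|$:
\begin{enumerate}
\item An \emph{error step} leads from any $s$ to any $t$, at the cost $\rho(s,t)$.
\item A \emph{variable step} leads from $w(a_1,\dots,a_n)$ to $w(b_1,\dots,b_n)$, where $w\in Hn$ and $a_i,b_i\in X$, at the cost $\max_i d(a_i,b_i)$.
\end{enumerate}
A \emph{chain} is a finite sequence of consecutive steps, and its cost is the sum of their costs. Let $\dch(s,t)$ be the infimum of the costs of chains from $s$ to $t$. Clearly $\dv\leq\dch$.

For $k=1$, putting a step into a context $\sigma(-,\vec c)$, where $\vec c$ is a list of terms over $|X|$, gives a step of the same kind and of no larger cost.
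\end{constr}

\begin{lemma}\label{L:chain}
{\rm(1)} $T^k$ is strongly finitary iff $\dch=\dv$ for every space $X$.

{\rm(2)} $T$ is strongly finitary iff, for every space $X$, all operations of $M|X|$ are nonexpanding with respect to $\dch$.
\end{lemma}

\begin{proof}
(1) The hom-spaces of $\Set_f$ are discrete. Hence a morphism from $\int^nX^n\otimes Gn$ to a space $Y$ is a dinatural family of nonexpanding maps $X^n\otimes Gn\to Y$. As $H$ is finitary, dinatural families of arbitrary maps correspond to maps $h\colon H|X|\to|Y|$. The family is nonexpanding in $X^n$ iff $d(hs,ht)$ is bounded by the cost of each variable step from $s$ to $t$. It is nonexpanding in $Gn$ iff the same holds for error steps. So the coend is the quotient of $(H|X|,\dch)$ identifying elements of distance $0$. The canonical morphism to $GX$ is the surjection induced by the one above, and it is invertible iff it preserves distances.

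(2) Necessity follows from (1), since $TX$ is a quantitative algebra. Conversely, let the operations be nonexpanding. Then the quotient $Q$ of $(M|X|,\dch)$ described in (1) is a quantitative algebra. It is the image of $(M|X|,\rho)$ under a nonexpanding homomorphism, so it lies in $\cv$. The map $X\to Q$ is nonexpanding, thus it extends to a nonexpanding homomorphism $TX\to Q$. This gives $\dch\leq\dv$.
\end{proof}

\section{Absorption and Ancestors}

Here we prove that the two conditions of Theorem \ref{T:main} are sufficient, in every variety.

\begin{remark}\label{R:flat}
(1) In our notation, $\cv$ absorbs errors iff $\sigma(s,\vec y)\neq\sigma(t,\vec y)$, for new variables $\vec y$, always implies
$$
\rho\big(\sigma(s,\vec c),\sigma(t,\vec c\,')\big)\leq\rho(s,t)\qquad\mbox{for all lists of terms } \vec c,\ \vec c\,'.
$$

(2) Call $\cv$ \emph{flat} if $\rho$ has no values other than $0$ and $D$. Since $\rho\leq D$, flat varieties absorb errors.

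A variety is flat iff it can be presented by ordinary equations and at most one equation $x=_Dy$. Indeed, in a flat variety every valid equation follows from those of this form. Conversely, given such a presentation, the classical free algebras lie in $\cv$ when all non-zero distances are set to $D$ (to $\infty$, if the last equation is absent).
\end{remark}

\begin{defi}\label{D:anc}
Let $f\colon A\to Z$ and $g\colon B\to Z$ be surjections of finite sets, with the pullback
$$
P=\{(a,b);\ f(a)=g(b)\},\qquad l\colon P\to A,\quad r\colon P\to B.
$$
Terms $s\in MA$ and $t\in MB$ form a \emph{pair over} $u\in MZ$ if $Mf(s)=u=Mg(t)$. An \emph{ancestor} of the pair is a term $w\in MP$ with $Ml(w)=s$ and $Mr(w)=t$.

The variety $\cv$ \emph{has ancestors} if every pair over a nonconstant term has one. It \emph{has all ancestors} if every pair has one.
\end{defi}

Since $M$ is finitary, having all ancestors means that $M$ weakly preserves pullbacks of surjections. By \cite[Corollary 5]{G}, this is equivalent to weak preservation of kernel pairs.

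For a relation $R$ on a set $X$, with projections $l,r\colon R\to X$, let $\overline R$ be the relation on $MX$ consisting of all $(Ml(w),Mr(w))$ with $w\in MR$. Thus $\overline{\Delta_\delta}$ consists of the pairs joined by a variable step of cost at most $\delta$. We compose relations from left to right.

\begin{lemma}\label{L:merge}
Let $R$ and $S$ be reflexive relations on a set $X$, and let $(s,u)\in\overline R$ and $(u,t)\in\overline S$. If all pairs over $u$ have ancestors, then $(s,t)\in\overline{R\circ S}$.
\end{lemma}

\begin{proof}
The witnesses $w_1\in MR$ and $w_2\in MS$ involve finitely many elements, so we can assume that $X$ is finite. The projections $r\colon R\to X$ and $l\colon S\to X$ are surjective by reflexivity, and $w_1,w_2$ is a pair over $u$. Take an ancestor, and apply to it the substitution $((a,b),(b,c))\mapsto(a,c)$.
\end{proof}

\begin{theorem}\label{T:suff}
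Every variety that absorbs errors and has ancestors has a strongly finitary monad.
\end{theorem}

\begin{proof}
Fix a space $X$ and a number $\gamma<\infty$. We prove the following by induction on $k$.

\begin{quote}
Let $\sigma(x_1,\dots,x_k,y_1,\dots,y_m)$ be a term. Let $s_i,t_i\in M|X|$ be joined by a chain of cost at most $\gamma$ ($i\leq k$), and let $a_j,b_j\in X$ have distance at most $\gamma$ ($j\leq m$). Then
$$\dch\big(\sigma(\vec s,\vec a),\sigma(\vec t,\vec b)\big)\leq\gamma.$$
\end{quote}
The case $m=0$ then yields the theorem by Lemma \ref{L:chain}(2).

For $k=0$ one variable step suffices. For $k>0$, write $\sigma=\sigma(x_1,\vec v)$, where $\vec v$ lists the set $V$ of the remaining variables, chosen outside $X$. Put $\vec c=(s_2,\dots,s_k,\vec a)$ and $\vec c\,'=(t_2,\dots,t_k,\vec b)$. Let $p_0,\dots,p_n$ be the given chain from $s_1$ to $t_1$, and let $q_j=\sigma(p_j,\vec v)$.

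(1) Suppose that some $q_j$ does not depend on $V$. Then
$$
\sigma(p_0,\vec c),\ \dots,\ \sigma(p_j,\vec c)=\sigma(p_j,\vec c\,'),\ \dots,\ \sigma(p_n,\vec c\,')
$$
is a chain of cost at most $\gamma$.

(2) Suppose that, for some $j$, the $j$-th step is an error step and $q_{j-1}\neq q_j$. By absorption, the error step from $\sigma(p_{j-1},\vec c)$ to $\sigma(p_j,\vec c\,')$ costs at most $\rho(p_{j-1},p_j)$. So
$$
\sigma(p_0,\vec c),\ \dots,\ \sigma(p_{j-1},\vec c),\ \sigma(p_j,\vec c\,'),\ \dots,\ \sigma(p_n,\vec c\,')
$$
is a chain of cost at most $\gamma$.

(3) In the remaining case all $q_j$ are nonconstant, and $q_{j-1}=q_j$ for every error step. Let $\delta_j$ be the cost of the $j$-th step if it is a variable step, and $0$ otherwise. Let $R_j$ be the relation on $|X|+V$ which is $\Delta_{\delta_j}$ on $|X|$ and equality on $V$. Then $(q_{j-1},q_j)\in\overline{R_j}$. By repeated use of Lemma \ref{L:merge},
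$$
(q_0,q_n)\in\overline{R_1\circ\dots\circ R_n}.
$$
The composite relation is equality on $V$, and on $|X|$ it is contained in $\Delta_\gamma$. Hence there are a term $w(\vec z,\vec v)$ and lists $\vec a\,^*,\vec b\,^*$ in $X$, of coordinatewise distance at most $\gamma$, with
$$
w(\vec a\,^*,\vec v)=\sigma(s_1,\vec v)\qquad\mbox{and}\qquad w(\vec b\,^*,\vec v)=\sigma(t_1,\vec v).
$$
The two terms to be compared are thus $w(\vec a\,^*,\vec c)$ and $w(\vec b\,^*,\vec c\,')$. Only $k-1$ chains remain, so the induction hypothesis applies to $w$.
\end{proof}

\begin{coro}\label{C:formula}
Let $\cv$ be flat and have all ancestors. Then $T$ is strongly finitary, and $\dv=\min\{D,\dbn\}$ for the \emph{bottleneck distance}
$$
\dbn(s,t)=\inf\{\delta;\ (s,t)\in\overline{\Delta_\delta}\}.
$$
\end{coro}

Indeed, $\dv=\dch$ by the theorem. An error step between distinct terms costs exactly $D$. A chain without such a step merges into one variable step by Lemma \ref{L:merge}.

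We also recover the theorem of \cite[Section 6]{A} on unary algebras:

\begin{coro}\label{C:unary}
Suppose that every term can be written with at most one variable. Then $\cv$ absorbs errors and has all ancestors, so $T$ is strongly finitary.
\end{coro}

Indeed, a term $\sigma(x,\vec y)$ either omits $x$ or omits $\vec y$, which gives absorption. Given a pair $s,t$ over $u$, choose a section $j$ of $f$ such that $j\cdot f$ fixes the variable of $s$, if there is one. Then $M\langle j\cdot g,\id\rangle(t)$ is an ancestor.

\section{The Characterization}

We now prove necessity. The idea is to let new variables travel the distance $\gamma$ alongside a given pair of terms. A chain of cost close to $\gamma$ can afford to move them only in a single step, and everything else has to happen in that step.

The first two lemmas concern $G=T^k$ and $H=M^k$; the case $k=2$ is used in Section 6. In both, $Y$ is a finite set of variables, and a prime denotes the replacement of $Y$ by a copy $Y'$.

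\begin{lemma}\label{L:probe1}
Let $G$ be strongly finitary, let $\varphi,\psi\in H(A+Y)$, and let $0<\gamma<\infty$. Let $X$ be the space on $A+Y+Y'$ with $d(y,y')=\gamma$ for $y\in Y$, and with all other non-zero distances $\infty$. If $\dv(\varphi,\psi')\leq\gamma$, then
$$
\varphi=\psi\qquad\mbox{or}\qquad\rho(\varphi,\psi')\leq\gamma.
$$
\end{lemma}

\begin{proof}
Consider a chain of finite cost from $\varphi$ to $\psi'$. If all its variable steps cost $0$, then its cost is at least $\rho(\varphi,\psi')$. Otherwise one of them costs $\gamma$. The substitution $y'\mapsto y$ makes all variable steps trivial and does not increase the cost of error steps. So in this case the cost is at least $\gamma+\rho(\varphi,\psi)$. By Lemma \ref{L:chain} we get $\min\{\rho(\varphi,\psi'),\gamma+\rho(\varphi,\psi)\}\leq\gamma$.
\end{proof}

\begin{coro}\label{C:abs}
Every variety with a strongly finitary monad absorbs errors.
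\end{coro}

Indeed, we can assume $0<\rho(s,t)<\infty$. Apply the lemma to $\gamma=\rho(s,t)$, $\varphi=\sigma(s,\vec y)$ and $\psi=\sigma(t,\vec y)$. Its hypothesis holds because $\sigma$ is nonexpanding in $TX$.

\begin{nota}
Given surjections $f,g$ as in Definition \ref{D:anc}, let $X_\gamma$ be the set $A+Z+B+Y+Y'$ with the shortest-path metric of the following graph. Each $a\in A$ is joined to $f(a)$, and each $b\in B$ to $g(b)$, by an edge of length $\gamma/2$. Each $y\in Y$ is joined to $y'$ by an edge of length $\gamma$.

The finite distances in $X_\gamma$ are among $0$, $\gamma/2$ and $\gamma$. Every pair $s,t$ over $u$ satisfies
$$
\dv(s,t)\leq\dv(s,u)+\dv(u,t)\leq\gamma.
$$
\end{nota}

\begin{lemma}\label{L:probe2}
Let $G$ be strongly finitary. Let $\varphi\in H(A+Y)$ and $\psi\in H(B+Y)$ be isolated, and suppose that they have the same image $\chi\in H(Z+Y)$, which depends on $Y$. If $\dv(\varphi,\psi')\leq\gamma$ in $X_\gamma$ for every $\gamma>0$, then some $\omega\in H(P+Y)$ has the images $\varphi$ and $\psi$ under $l+\id$ and $r+\id$.
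\end{lemma}

\begin{proof}
We have $\rho(\chi,\chi')>0$. Choose $\gamma>0$ and $0<\eta<\gamma/2$ such that $\gamma+\eta<\rho(\chi,\chi')$, and such that $\varphi$ and $\psi'$ have $\rho$-distance at least $\eta$ from every other tuple. By Lemma \ref{L:chain}, there is a chain from $\varphi$ to $\psi'$ over $X_\gamma$ of cost less than $\gamma+\eta$.

(1) Some variable step costs $\gamma$. Otherwise no step moves an element of $Y+Y'$. The substitution $[f,\id,g]+\id_{Y+Y'}$ then makes all variable steps trivial, and it takes $\varphi$ to $\chi$ and $\psi'$ to $\chi'$. This gives $\rho(\chi,\chi')<\gamma+\eta$, a contradiction.

(2) The other steps together cost less than $\eta$. Those that are variable steps thus cost $0$ and are trivial. By the choice of $\eta$, the step found in (1) starts in $\varphi$ and ends in $\psi'$. So there is $\omega_0\in H\Delta_\gamma$ with the projections $\varphi$ and $\psi'$. Here $\Delta_\gamma$ is the relation of lying in the same component of the graph.

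(3) Since $f$ and $g$ are surjective, we can choose maps
$$
\alpha\colon|X_\gamma|\to A+Y\qquad\mbox{and}\qquad\beta\colon|X_\gamma|\to B+Y
$$
that keep every point in its component, with $\alpha$ the identity on $A+Y$ and $\beta$ the identity on $B+Y$. In particular $\beta(y')=y$. Then $\alpha\times\beta$ maps $\Delta_\gamma$ into the pullback of $f+\id_Y$ and $g+\id_Y$, which is $P+Y$. The image $\omega$ of $\omega_0$ has the projections $H\alpha(\varphi)=\varphi$ and $H\beta(\psi')=\psi$.
\end{proof}

\begin{defi}
A term $\sigma$ is \emph{idempotent} if $\sigma(x,\dots,x)=x$. The variety $\cv$ is
\begin{enumerate}
\item \emph{idempotent} if all terms are idempotent;
\item \emph{unital} if there are a binary term $x\cdot y$ and a closed term $e$ with $x\cdot e=x=e\cdot x$;
\item \emph{Taylor} if it has a \emph{Taylor term}. This is an idempotent term $\tau(x_1,\dots,x_n)$ satisfying, for each $i$, an equation
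$$\tau(a_1,\dots,a_n)=\tau(b_1,\dots,b_n)$$
with all $a_j,b_j\in\{x,y\}$ and with $a_i=x$, $b_i=y$.
\end{enumerate}
\end{defi}

For example, every commutative idempotent binary term is a Taylor term. By \cite{T}, a Taylor term exists iff some idempotent Mal'cev condition that fails in sets is satisfied. The following notion captures what the three classes have in common.

\begin{defi}\label{D:active}
A term $u$ is \emph{active} if some term $\sigma(x,y_1,\dots,y_n)$ has one of the following properties.
\begin{enumerate}
\item[(a)] $\sigma$ is idempotent and, for copies $u_0,\dots,u_n$ of $u$ in disjoint variables, $\sigma(u_0,\dots,u_n)$ depends both on the variables of $u_0$ and on those of $u_1,\dots,u_n$.
\item[(b)] $\sigma(x,\vec e)=x$ for a list $\vec e$ of closed terms, and $\sigma(u,\vec y)$ depends on $\vec y$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{L:classes}
In a Taylor or unital variety every nonconstant term is active. In an idempotent variety either every term is a variable, or every term is active.
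\end{lemma}

\begin{proof}
(1) Let $\tau$ be a Taylor term. Suppose that $\tau(u_1,\dots,u_n)$ depends on no copy except possibly the $i$-th one. Then it equals $\tau(u_i,\dots,u_i)=u_i$. By substitution, $\tau(c_1,\dots,c_n)=c_i$ whenever each $c_j$ is $u$ or its copy $u'$. The $i$-th Taylor equation now yields $u=u'$. So for nonconstant $u$ two of the copies matter, and (a) holds after permuting the arguments of $\tau$.

(2) Let $\cv$ be unital. If neither $u\cdot y$ nor $y\cdot u$ depends on $y$, then both are equal to $u$, as we see by putting $y=e$. Hence $u=u\cdot u'=u'$. So for nonconstant $u$ we get (b).

(3) Let $\cv$ be idempotent. A term $\sigma(x_0,\dots,x_n)$ that is not a variable depends on two of its variables, say on $x_0$ and on $x_1$. Substituting $x_j$ for all variables of $u_j$ turns $\sigma(u_0,\dots,u_n)$ into $\sigma$. So (a) holds for every $u$.
\end{proof}

\begin{lemma}\label{L:isol}
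If $\cv$ absorbs errors, then every active term $u$ is isolated.
\end{lemma}

\begin{proof}
We first find finitely many terms $\sigma_i(x,\vec y)$ such that
\begin{enumerate}
\item[(i)] each $\sigma_i(u,\vec y)$ depends on $\vec y$, and
\item[(ii)] for every $v\neq u$ there is $i$ with $\sigma_i(u,\vec y)\neq\sigma_i(v,\vec y)$.
\end{enumerate}
In case (b) take $\sigma$ alone; (ii) follows by substituting $\vec e$. In case (a), let $\sigma_i$ be $\sigma$ with $x$ in the $i$-th place and $\vec y$ in the others. Then (i) holds, since $\sigma(u_0,\dots,u_n)$ depends on some copy other than $u_i$. If (ii) failed, we could replace one argument after another to get $u=\sigma(u,\dots,u)=\sigma(v,\dots,v)=v$.

Put $\kappa=\min_i\rho\big(\sigma_i(u,\vec y),\sigma_i(u,\vec y\,')\big)$, which is positive by (i). Given $v\neq u$, choose $i$ as in (ii). By absorption, both $\sigma_i(u,\vec y)$ and $\sigma_i(u,\vec y\,')$ lie within $\rho(u,v)$ of $\sigma_i(v,\vec y\,')$. Thus $\rho(u,v)\geq\kappa/2$.
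\end{proof}

\begin{theorem}\label{T:nec}
If all nonconstant terms are active and $T$ is strongly finitary, then $\cv$ has ancestors.
\end{theorem}

\begin{proof}
By Corollary \ref{C:abs} and Lemma \ref{L:isol}, all nonconstant terms are isolated. Let $s,t$ be a pair over a nonconstant term $u$, and let $\vec z$ list the elements of $P$.

(1) \emph{Let $\theta(x_1,\dots,x_n,\vec y)$ be a term such that $\theta(u_1,\dots,u_n,\vec y)$ depends on $\vec y$, where the $u_i$ are copies of $u$ in disjoint variables. Then there is a term $w(\vec z,\vec y)$ with}
$$
w(l\vec z,\vec y)=\theta(s,\dots,s,\vec y)\qquad\mbox{and}\qquad w(r\vec z,\vec y)=\theta(t,\dots,t,\vec y).
$$
To see this, take $n$ disjoint copies of $f$ and $g$, with the corresponding copies $s_i,t_i,u_i$. Put
$$
\varphi=\theta(s_1,\dots,s_n,\vec y)\qquad\mbox{and}\qquad\psi=\theta(t_1,\dots,t_n,\vec y).
$$
Their common image depends on $\vec y$. So $\varphi$ and $\psi$ are nonconstant, hence isolated. Over $X_\gamma$ we have $\dv(s_i,t_i)\leq\gamma$ and $d(y,y')=\gamma$. As $\theta$ is nonexpanding, $\dv(\varphi,\psi')\leq\gamma$. Lemma \ref{L:probe2} provides a term over $n$ copies of $P$ and $\vec y$. Identifying these copies gives $w$.

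(2) Let $\sigma$ witness that $u$ is active. In both cases $\sigma(u,\vec y)$ depends on $\vec y$. So Item (1) yields $w$ with
$$
w(l\vec z,\vec y)=\sigma(s,\vec y)\qquad\mbox{and}\qquad w(r\vec z,\vec y)=\sigma(t,\vec y).
$$
In case (b), the term $w(\vec z,\vec e)$ is an ancestor.

(3) In case (a), consider $w(\vec z,u_1,\dots,u_n)$. Substituting $f(l(z))$ for each $z$ turns it into $\sigma(u,u_1,\dots,u_n)$, which depends on the variables of the first argument. Hence $w(\vec z,u_1,\dots,u_n)$ depends on $\vec z$.

We can thus apply Item (1) again, to $\theta=w$ with the roles of its two groups of variables exchanged. Writing $\vec p$ for a second list of the elements of $P$, we get a term $w^*(\vec p,\vec z)$ with
$$
w^*(l\vec p,\vec z)=w(\vec z,s,\dots,s)\qquad\mbox{and}\qquad w^*(r\vec p,\vec z)=w(\vec z,t,\dots,t).
$$
Then $w^*(\vec z,\vec z)$ is an ancestor. Indeed,
$$
w^*(l\vec z,l\vec z)=w(l\vec z,s,\dots,s)=\sigma(s,s,\dots,s)=s,
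$$
and in the same way $w^*(r\vec z,r\vec z)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Sufficiency is Theorem \ref{T:suff}. If $T$ is strongly finitary, then $\cv$ absorbs errors by Corollary \ref{C:abs}. It has ancestors by Lemma \ref{L:classes} and Theorem \ref{T:nec}, or by Corollary \ref{C:unary} if every term is a variable.
\end{proof}

\section{Rigidity}

In a Taylor or unital variety that absorbs errors, any two inexact equations are tied to each other, even if they have no variable in common.

\begin{theorem}\label{T:star}
Let $\cv$ be a Taylor or unital variety that absorbs errors. For all terms $s\neq t$ and $p\neq q$ we have
$$
\rho(s,p)\leq\rho(s,t)+\rho(p,q).
$$
\end{theorem}

\begin{proof}
It suffices to find a term within $\rho(s,t)$ of $s$ and within $\rho(p,q)$ of $p$.

(1) Let $\cv$ be unital. Then $t\cdot y\neq s\cdot y$, so absorption gives
$$\rho(t\cdot q,s)=\rho(t\cdot q,s\cdot e)\leq\rho(s,t).$$
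Symmetrically, $\rho(t\cdot q,p)=\rho(t\cdot q,e\cdot p)\leq\rho(p,q)$.

(2) Let $\tau$ be a Taylor term. As in the proof of Lemma \ref{L:isol}, there is a place $i$ in which $\tau$ distinguishes $t$ from $s$ when the other arguments are new variables. By absorption, every instance of $\tau$ with $t$ in place $i$ lies within $\rho(s,t)$ of $\tau(s,\dots,s)=s$. Likewise, there is a place $j$ such that every instance with $q$ in place $j$ lies within $\rho(p,q)$ of $p$.

If $i\neq j$, take an instance with $t$ in place $i$ and $q$ in place $j$. If $i=j$, substitute $x=t$ and $y=q$ in the $i$-th Taylor equation. Its two sides are then one term, written as an instance of each kind.
\end{proof}

Corollary \ref{C:intro} follows from Corollary \ref{C:abs}: take for $p,q$ a copy of the pair $s,t$ in new variables, to get $\rho(s,s')\leq2\rho(s,t)$.

For the most common varieties absorption reduces to flatness. Call a unital variety \emph{pointed} if $u(e,\dots,e)=e$ for all terms $u$. A \emph{Mal'cev term} is a term with $m(x,y,y)=x=m(y,y,x)$.

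\begin{coro}\label{C:flat}
Assume that $\cv$
\begin{enumerate}
\item[(a)] is Taylor and has no bounded term, or
\item[(b)] is unital and pointed, or
\item[(c)] has a Mal'cev term.
\end{enumerate}
Then $T$ is strongly finitary iff $\cv$ is flat and has all ancestors. In that case the metric of $TX$ is $\min\{D,\dbn\}$.
\end{coro}

\begin{proof}
Sufficiency and the formula are Corollary \ref{C:formula}. Let $T$ be strongly finitary. We can assume that $\cv$ is nontrivial. Let $s\neq t$.

(a) By Corollary \ref{C:intro}, $\rho(s,t)=\infty$. No term is constant, so Theorem \ref{T:main} yields all ancestors.

(b) Absorption gives $\rho(s\cdot y,t\cdot y')\leq\rho(s,t)$. Substituting $e$ for the variables of $s$ and $t$, we get $D\leq\rho(s,t)$. The only constant term is $e$. Given a pair $s_0,t_0$ over $e$, the pair $s_0\cdot y,\ t_0\cdot y$ lies over $y$ and so has an ancestor. Substitute $e$ for $y$ in it.

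(c) We have $m(s,y_1,y_2)\neq m(t,y_1,y_2)$, as we see by putting $y_1=y_2$. Hence
$$
D=\rho\big(m(s,s,y),m(t,t,y')\big)\leq\rho(s,t).
$$
Every variety with a Mal'cev term has all ancestors, by \cite[Theorem 8]{G}.
\end{proof}

An idempotent variety has no bounded term iff $D=\infty$. So an idempotent Taylor variety without a bound on diameters has a strongly finitary monad iff it can be presented by ordinary equations and $M$ weakly preserves kernel pairs.

\section{Composites and Equivalent Varieties}

This section contains the proof of Theorem \ref{T:stable}. Hom-sets of varieties carry the supremum metric, and equivalences are not required to commute with the forgetful functors. By Remark \ref{R:flat}, condition (d) says that $\cv$ is flat and has all ancestors. We write $F_\cv\dashv U_\cv$ for the free-algebra adjunction, and $n\bullet X$ for the coproduct of $n$ copies of $X$.

\begin{proof}[Proof of Theorem \ref{T:stable}]
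(b)$\Rightarrow$(d). We use $G=T^2$, and we can assume $D>0$. Let $0<\rho(s,t)<\infty$. Apply Lemma \ref{L:probe1} to $\gamma=\rho(s,t)$, $\varphi=(s,y)$ and $\psi=(t,y)$. Since $\varphi\neq\psi$, we get $D=\rho(y,y')\leq\rho(s,t)$. So $\cv$ is flat, and all elements of $M^2A$ are isolated.

Now let $s,t$ be a pair over any term $u$. Lemma \ref{L:probe2} applies to $\varphi=(s,y)$, $\psi=(t,y)$ and $\chi=(u,y)$. The first coordinate of $\omega$ is a term $w(\vec z,y)$ with $w(l\vec z,y)=s$ and $w(r\vec z,y)=t$. Substituting any element of $P$ for $y$ gives an ancestor. If $P$ is empty, then so are $A$, $B$ and $Z$, and $u$ is an ancestor.

(d)$\Rightarrow$(c). We first show that each $T^k$ is strongly finitary. Let $\vec s,\vec t$ be $k$-tuples with $\dv(\vec s,\vec t)<\gamma$. If $D<\gamma$, one error step joins them at a cost less than $\gamma$. Otherwise Corollary \ref{C:formula} provides, in each coordinate, a variable step of cost less than $\gamma$. Written with disjoint variables, these form one variable step of tuples. Hence $\dch\leq\dv$, and Lemma \ref{L:chain} applies.

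If $F$ is strongly finitary, then $F\cdot T\cong\int^kT^k\otimes Fk$ is a weighted colimit of strongly finitary functors, thus it is strongly finitary.

(c)$\Rightarrow$(a). Let $\cw$ be a variety equivalent to $\cv$. A homomorphism $h$ preserves distances iff all the maps $\cv(Q,h)$ do, since $U_\cv\cong\cv(F_\cv1,-)$; likewise in $\cw$. So the equivalence induces isomorphisms of subalgebra lattices. It therefore preserves finitely generated algebras, which are those whose lattice has a compact top element. It also preserves and reflects surjections, which are the morphisms factorizing through no proper subalgebra.

The algebra $F_\cw1$ is finitely generated and projective with respect to surjections. Its image $Q$ in $\cv$ has the same properties, so it is a retract of some $F_\cv n$. Under the equivalence, $U_\cw$ corresponds to $\cv(Q,-)$, which is a retract of $\cv(F_\cv n,-)\cong U_\cv^n$. The left adjoint of $\cv(Q,-)$ is then a retract of the left adjoint $F_\cv(n\bullet-)$ of $U_\cv^n$. Consequently, $T_\cw$ is a retract of the functor
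$$
X\mapsto\big(T(n\bullet X)\big)^n\cong\int^m(n\bullet X)^m\otimes(Tm)^n,
$$
where the isomorphism holds by (c) for $F=(-)^n$. This functor is strongly finitary, because $(n\bullet X)^m\cong n^m\bullet X^m$. Hence so is $T_\cw$.

(a)$\Rightarrow$(b). Extend $\Sigma$ by a binary symbol $*$ and a unary symbol $\iota$. Let $\cw$ be presented by the equations of $\cv$, by
$$
x*x=x,\quad(x*y)*(z*v)=x*v,\quad\iota\iota x=x,\quad\iota(x*y)=\iota y*\iota x,
$$
and by the equations stating that $*$ and $\iota$ are $\Sigma$-homomorphisms. For $A\in\cv$, the algebra $A^2$ lies in $\cw$ when we put
$$
(a,b)*(c,d)=(a,d)\qquad\mbox{and}\qquad\iota(a,b)=(b,a).
$$
Conversely, for $B\in\cw$ the fixed points of $\iota$ form an algebra $A\in\cv$. The restriction $*\colon A^2\to B$ is a nonexpanding homomorphism with the nonexpanding inverse $p\mapsto(p*\iota p,\iota p*p)$. These isomorphisms are natural, so $A\mapsto A^2$ is an enriched equivalence $\cv\to\cw$.

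It follows that $T_\cw X\cong\big(T(X+X)\big)^2$. As $X$ is naturally a retract of $X+X$, the functor $T\times T$ is a retract of $T_\cw$. The latter is strongly finitary by (a).
\end{proof}

\section{Examples and Counter-Examples}

\begin{exs}
The following varieties, presented by their usual ordinary equations, have all ancestors. So their monads are strongly finitary, with the metric $\dbn$. They stay strongly finitary when an equation $x=_Dy$ is added.

(1) Monoids: match the two words letter by letter.

(2) Semilattices: take $w=\{(a,b)\in P;\ a\in s,\ b\in t\}$. Here $\dbn$ is the Hausdorff metric.

(3) Convex algebras, whose terms are finitely supported probability distributions: take $w(a,b)=s(a)\,t(b)/u(f(a))$, read as $0$ if the denominator vanishes. Here $\dbn$ is the $\infty$-Wasserstein distance.

(4) Groups, rings, Boolean algebras, and all other varieties with a Mal'cev term \cite[Theorem 8]{G}.

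(5) All varieties of lattices \cite{GF}.
\end{exs}

\begin{exs}
Ordinary equations can destroy strong finitarity.

(1) Semimodules over a semiring $S$ form a pointed unital variety. It has all ancestors iff $(S,+)$ is \emph{refinable}: any two nonempty finite families with equal sums are the row sums and the column sums of a matrix (cf.\ \cite{GS}). By Corollary \ref{C:flat}, this is precisely when $T$ is strongly finitary.

Commutative monoids with $3x=2x$ are the semimodules over $\{0,1,2\}$ with arithmetic truncated at $2$. Here $1+1=2+2$, but no matrix has the row sums $1,1$ and the column sums $2,2$. So $T$ is not strongly finitary.

(2) Let the ordinary equations of $\cv$ define a congruence $n$-permutable variety, for some $n$. \emph{Then $T$ is strongly finitary iff $\cv$ is flat and has a Mal'cev term.} Indeed, $\cv$ is Taylor, having the idempotent terms $p_i$ of Hagemann and Mitschke \cite{HM}. Gumm \cite[Lemma 9 and Theorem 10]{G} shortens their sequence to a single Mal'cev term, using ancestors only over idempotent terms $p_i(x,x,y)$. These are nonconstant unless $\cv$ is trivial. Now use Theorem \ref{T:main} and Corollary \ref{C:flat}.

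Implication algebras are $3$-permutable but not permutable \cite{Mi}. So their monad is not strongly finitary.
\end{exs}

\begin{exs}
None of the following varieties has a strongly finitary monad. We assume $0<\var<\infty$.

(1) Two binary operations with $\sigma_1(x,y)=_\var\sigma_2(x,y)$, the example of \cite{A}. For $s=\sigma_1(x,x)$ and $t=\sigma_2(x,x)$, absorption fails in the context $\sigma_1(-,y)$. The term algebra with all non-zero distances $\var$ refutes the first alternative. A discrete algebra in which both operations are the second projection refutes the second one.

(2) Almost commutative monoids \cite{ADV}, presented by $xy=_\var yx$. They are pointed and unital, but not flat: $\rho(xy,yx)=\var$ and $D=\infty$.

(3) Convex algebras with $px+(1-p)y=_{1-p}x$ for $0<p<1$. The algebra $[0,1]$ shows that $D\geq1$ and that these equations are not exact. For $p>1/2$ this contradicts the conclusion of Corollary \ref{C:intro}.

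(4) Semilattices with two constants satisfying $e_1=_\var e_2$. Finite sets with the Hausdorff metric show that $e_1\vee y\neq e_2\vee y$ and $\rho(e_1\vee y,e_2\vee y')=\infty$. So absorption fails. Yet semilattices alone, and the two constants alone, have strongly finitary monads.
\end{exs}

\begin{exs}\label{E:limit}
Finally, two examples show the limits of our statements.

(1) Consider semilattices without a bottom, satisfying $x\vee y=_1x\vee z$. Terms are nonempty finite sets. Distinct sets have $\rho=1$ if they meet and $\rho=2$ otherwise. Indeed, these upper bounds follow from the axiom, and they define an algebra of the variety.

This variety has all ancestors. It also absorbs errors: if $\sigma$ contains $x$, and $s$ meets $t$, then $\sigma(s,\vec y)$ meets $\sigma(t,\vec y\,')$. So $T$ is strongly finitary, although $\cv$ is not flat. Thus, boundedness has to be excluded in Corollary \ref{C:flat}(a). Since $x=_1x\vee y$ and $D=2$, the constant in Corollary \ref{C:intro} is optimal.

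(2) Let $\cv$ have binary operations $p,q$ and a constant $0$. Its equations state that $p(x,x)=q(x,x)$, and that $p$ and $q$ yield $0$ whenever an argument is $0$ or a value of $p$ or $q$. Then $M|X|$ consists of three parts: the variables, the term $0$, and the terms $p(a,b)$ and $q(a,b)$, which are identified only for $a=b$.

A chain of finite cost stays in one part, and $\dch=d$ on variables. On arguments that are variables, each operation is nonexpanding by a single variable step, and on all other arguments it is $0$. So $T$ is strongly finitary by Lemma \ref{L:chain}. However, for $a\neq b$ the pair $p(a,b)$, $q(a,b)$ over the nonconstant term $p(x,x)$ has no ancestor. Thus Theorem \ref{T:main} needs some hypothesis on $\cv$.
\end{exs}

\begin{open}
Is there a criterion on terms for strong finitarity in varieties that have inactive nonconstant terms? By Corollary \ref{C:abs} and Theorem \ref{T:suff}, only varieties that absorb errors and lack ancestors remain undecided.
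\end{open}

\section*{Appendix: Complete Quantitative Algebras}

Let $\cv$ be a variety of complete quantitative $\Sigma$-algebras, and let $T$ be its monad on the category $\CMet$ of complete spaces. Strong finitarity is defined as before, with coends formed in $\CMet$.

The completion of a quantitative algebra satisfies the same equations as the algebra itself. So $Tn$ is the completion of the space of $\Sigma$-terms in $n$ variables. Each of its elements defines, in every algebra of $\cv$, an operation that is a uniform limit of term operations. Take these elements as the $n$-ary symbols of a new signature. Let $\cw$ be the variety of all quantitative algebras of that signature, complete or not, satisfying the equations valid in $\cv$. Then $T_\cw n=Tn$.

\vskip 2mm
\noindent\textbf{A1 Proposition.} \emph{$T$ is strongly finitary on $\CMet$ iff $T_\cw$ is strongly finitary on $\Met$.}

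\begin{proof}
The equations of $\cw$ include those expressing each new operation as a uniform limit of $\Sigma$-terms. Hence $\cv$ is isomorphic to the category of complete algebras in $\cw$, and $TX$ is the completion of $T_\cw X$. Completion is an enriched left adjoint, so the coend $\int^nX^n\otimes Tn$ in $\CMet$ is the completion of that in $\Met$. By the proof of Lemma \ref{L:chain}, $T$ is strongly finitary iff $\dch=d^{\cw}$ for all complete spaces $X$.

This holds if $T_\cw$ is strongly finitary. Conversely, it implies that the operations are nonexpanding with respect to $\dch$ for all finite spaces. A chain involves only finitely many points, so the same is true for all spaces. By Lemma \ref{L:chain}(2), $T_\cw$ is strongly finitary.
\end{proof}

Consequently, Theorem \ref{T:main} and Corollary \ref{C:intro} hold on $\CMet$, provided that terms are understood to be the elements of the spaces $Tn$.

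\end{document}
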